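\documentclass[hidelinks]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Ramsey universality for graphs with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-partition universal} for a family of graphs if every $k$-colouring of its edges has a colour class containing the whole family. For fixed $D,k\ge2$ and every $\log^2n\le\Delta\le n$, we show that the sparsest such graph for the $n$-vertex $D$-degenerate graphs with maximum degree at most $\Delta$ has
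$$
n^{2+o(1)}\,(\Delta/n)^{1/D}
$$
edges. We also determine which graphs with bounded density have size-Ramsey number $n^{2-\Omega(1)}$: those with maximum degree $n^{1-\Omega(1)}$, and the bipartite ones with a side of size $n^{1-\Omega(1)}$. Both results rest on a sparse random version of the Burr--Erd\H{o}s conjecture, in which the monochromatic subgraphs have linear order and may have polynomially large degrees.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$k$-partition universal} for a family $\cH$ if, however its edges are coloured with $k$ colours, one of the colour classes contains a copy of every $H\in\cH$. For $k=1$ this is ordinary universality. If $\cH$ consists of one graph $H$, then the least possible number of edges of $G$ is the \emph{size-Ramsey number} $\hat r_k(H)$ of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}. In both settings one would like to know when a sparse $H$ can be found in a host which is much sparser than a complete graph.

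For one colour this is now well understood. Alon and Capalbo \cite{AC} settled the case of bounded maximum degree. Alon, Dodson, Jackson, McCarty, Nenadov and Southern \cite{ADJMNS} proposed that the relevant parameter is the \emph{density}
$$
m(H)=\max_{F\subseteq H}\frac{e(F)}{v(F)}.
$$
For the family $\cH_d(n)$ of $n$-vertex graphs with density at most $d$, where $d>1$ is rational, they found a universal graph with $O(n^{2-1/(\lceil d\rceil+1)})$ edges and conjectured that $O(n^{2-1/d})$ suffice. Allen, B\"ottcher and Liebenau \cite{ABL} had obtained a nearly optimal bound for degenerate graphs, and Chen, Hou and Liu \cite{CHL} recently proved the conjecture. Here a graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbours. Density at most $d$ implies $\lfloor2d\rfloor$-degeneracy.

Ramsey theory in complete graphs has made the same step from bounded degree to bounded density. Confirming a conjecture of Burr and Erd\H{o}s \cite{BE}, Lee \cite{Lee} proved that graphs with bounded density have linear Ramsey numbers.

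For coloured sparse hosts, the general results known to us all concern bounded degree. Kohayakawa, R\"odl, Schacht and Szemer\'edi \cite{KRSS} proved that $\hat r_k(H)\le n^{2-1/\Delta+o(1)}$ for constant maximum degree $\Delta$, answering a question of R\"odl and Szemer\'edi \cite{RS}. Allen and B\"ottcher \cite{AB} obtained partition universal graphs with $n^{2-1/D+o(1)}$ edges for $D$-degenerate graphs with constant maximum degree. Some restriction besides density is necessary, as even a tree can have a quadratic size-Ramsey number \cite{Beck}.

Our first result identifies this restriction. If $H$ is bipartite, let $b(H)$ be the least size of a side in a bipartition of $H$. Otherwise let $b(H)=v(H)$. Put
$$
\mu(H)=\min\{\Delta(H),\,b(H)\}.
$$

\begin{theorem}\label{thm:density}
Let $d\ge1$, $k\ge2$ and $\eps>0$, and let $n$ be sufficiently large. Every $H\in\cH_d(n)$ with at least one edge satisfies
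$$
\frac{\mu(H)^2}{2}\le\hat r_k(H)\le n^{2+\eps}\left(\frac{\mu(H)}{n}\right)^{1/(d+1)}.
$$
In particular, for graphs with bounded density, $\hat r_k(H)\le n^{2-\Omega(1)}$ if and only if $\mu(H)\le n^{1-\Omega(1)}$.
\end{theorem}

For partition universality of degenerate graphs we find the exact exponent.

\begin{theorem}\label{thm:degenerate}
Fix $D,k\ge2$ and let $\log^2n\le\Delta\le n$. The least number of edges in a $k$-partition universal graph for the $n$-vertex $D$-degenerate graphs with maximum degree at most $\Delta$ is
$$
n^{2+o(1)}(\Delta/n)^{1/D}.
$$
The upper bound holds for all $1\le\Delta\le n$.
\end{theorem}

Thus the maximum degree, which has no effect on the bound $n^{2-1/D}$ for one colour, costs a factor of $\Delta^{1/D}$ as soon as there are two.

The hosts are random graphs. For real $\theta\ge1$, let $\cF_\theta(n,\Delta)$ be the family of graphs $H$ with at most $n$ vertices, maximum degree at most $\Delta$, and \emph{$2$-density} at most $\theta$. The last condition means that
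\begin{equation}\label{eq:m2}
e(F)\le\theta\,(v(F)-2)+1\qquad\text{for every $F\subseteq H$ with $v(F)\ge2$.}
\end{equation}
The following is our main result.

\begin{theorem}\label{thm:random}
For every $\theta\ge1$, $k\in\mathbb N$ and $\eps>0$ there is $c>0$ such that the following holds for all $1\le\Delta=\Delta(N)\le N$. If
$$
p\ge\min\left\{1,\;N^{\eps}(\Delta/N)^{1/\theta}\right\},
$$
then with high probability $G(N,p)$ is $k$-partition universal for $\cF_\theta(cN,\Delta)$.
\end{theorem}

The case $p=1$ is the Burr--Erd\H{o}s conjecture. For a fixed graph, $N^{-1/\theta}$ is the threshold in the random Ramsey theorem of R\"odl and Ruci\'nski \cite{RR}. The closest earlier result is due to Campos, Dahia, Marciano and Mota \cite[Theorem 1.3]{CDMM}, who proved Theorem \ref{thm:random} for constant $\Delta$, with $c$ depending on $\Delta$ and with the better factor $O(\log^3N)$ in place of $N^\eps$.

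We follow \cite{CDMM} in using a container lemma of Campos and Cheng. It reduces the problem to embedding $H$ in a dense graph while avoiding a given family of forbidden edge sets. In \cite{CDMM} this is done by the regularity method and an inductive count, both of which need bounded degree. We replace these by two arguments which make no such demand. The first (Lemma \ref{lem:avoid}) shows that a well-spread random greedy process can avoid a sparse system of forbidden configurations, even if a single vertex takes part in polynomially many of them. The second (Lemma \ref{lem:embed}) supplies such a process for degenerate graphs of linear order. It uses dependent random choice \cite{FS}, together with Lee's idea \cite{Lee} of controlling small common neighbourhoods through moments and the Cauchy--Schwarz inequality. For recent quantitative work on the dense problem, see \cite{CL,DS}.

Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:prelim} the container lemma and dependent random choice. Section \ref{sec:avoid} proves the avoidance lemma, and Section \ref{sec:proofs} the three theorems. Logarithms are in base $2$. We assume that $\eps<1$, and that $n$ and $N$ are large in terms of all the constants. Implicit constants never depend on $\Delta$.

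\section{Lower bounds}\label{sec:lower}

Both lower bounds use a colouring which goes back to Beck \cite{Beck}. Given $W\subseteq V(G)$, the \emph{$W$-colouring} makes an edge red if it has exactly one end in $W$, and blue otherwise.

\begin{proposition}\label{prop:single}
Every graph $H$ with at least one edge satisfies $\hat r_2(H)\ge\mu(H)^2/2$.
\end{proposition}

\begin{proof}
Let $W$ be the set of vertices of degree at least $\Delta(H)$ in a graph $G$, and suppose the $W$-colouring has a monochromatic copy of $H$. If it is red, then one side of a bipartition of $H$ lies in $W$. If it is blue, then a vertex of maximum degree and all its neighbours lie in $W$. In both cases $|W|\ge\mu(H)$, so $e(G)\ge\mu(H)\Delta(H)/2$.
\end{proof}

\begin{proposition}\label{prop:universal}
For every $D\ge2$ there is $a>0$ such that the following holds for large $n$ and $\log^2n\le\Delta\le n$. If $G$ is $2$-partition universal for the $n$-vertex $D$-degenerate graphs with maximum degree at most $\Delta$, then
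$$
e(G)>a\,n^2\left(\frac{\Delta}{n\log n}\right)^{1/D}.
$$
\end{proposition}

\begin{proof}
Suppose not. Let $h=16e(G)/n$ and let $W$ be the set of vertices of degree more than $h$, so that $|W|<n/8$. Let $G'$ be $G-W$ with its isolated vertices removed. Then $\Delta(G')\le h$ and $v(G')\le2n^2$. The $W$-colouring has no red triangle, so the universal colour is blue. Hence $G'$ contains every connected $D$-degenerate graph with maximum degree at most $\Delta$ whose order is between $n/4$ and $n$. We construct such a graph which is not in $G'$.

Let $m=\lceil2n/\Delta\rceil$, $M=\lceil10Dm\log n\rceil$ and $t=\lfloor n/(2M)\rfloor$. Then $M\le40D(n/\Delta)\log n=o(n)$, so $n/4\le Mt\le n/2$. Take $D$ groups of $m$ vertices, called \emph{hubs}, and a path through all the hubs. A \emph{transversal} consists of one hub from each group. Choose transversals $S_1,\dots,S_M$ independently and uniformly, and for each $i$ add $t$ new vertices with neighbourhood $S_i$. The resulting graph $H$ is connected and $D$-degenerate, and its order is in the required range. By Chernoff's inequality, with high probability each hub lies in at most $2M/m$ of the $S_i$, and then $\Delta(H)\le n/m+2\le\Delta$.

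Fix an injection of the hubs into $V(G')$, and identify the hubs with their images. Let $g(y)$ be the number of hubs adjacent to $y\in V(G')$, so that $\sum_yg(y)\le Dmh$. Call $y$ \emph{heavy} if $g(y)>g_0:=4Dmh/(Mt)$, and \emph{light} otherwise. Fewer than $Mt/4$ vertices are heavy. Call a transversal \emph{rich} if it has at least $t/2$ light common neighbours. The proportion of rich transversals is at most
$$
\frac{2}{t\,m^D}\sum_{y\text{ light}}g(y)^D
\le\frac{2Dmh\,g_0^{D-1}}{t\,m^D}
=\frac M2\left(\frac{4Dh}{Mt}\right)^D
\le20D(256Da)^D\le\frac1{16},
$$
provided $a$ is small enough.

If the injection extends to an embedding of $H$, then each $S_i$ which is not rich uses more than $t/2$ heavy vertices, and different indices use different vertices. So at least $M/2$ of the $S_i$ are rich. This has probability at most $2^M16^{-M/2}=2^{-M}$. There are at most $(2n^2)^{Dm}\le2^{M/2}$ injections, so with high probability $H\not\subseteq G'$, a contradiction.
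\end{proof}

\section{Preliminaries}\label{sec:prelim}

A family $\cY$ of non-empty sets \emph{covers} a hypergraph if every edge of the hypergraph contains a member of $\cY$. Its \emph{weight} is $w_q(\cY)=\sum_{Y\in\cY}q^{|Y|}$. The following recent theorem of Campos and Cheng is stated as in \cite[Theorem 1.5]{CDMM}. Apart from Ramsey's theorem and standard inequalities, it is the only result we use without proof.

\begin{theorem}[Campos and Cheng]\label{thm:containers}
Let $\mathcal G$ be a hypergraph on a vertex set $V$ whose edges have size at most $K$, and let $0<q<\delta<1/2$. There are a family $\cS\subseteq2^V$, a map $f$ from the independent sets of $\mathcal G$ to $\cS$, and a map $g\colon\cS\to2^V$ such that:
\begin{enumerate}[(i)]
\item every member of $\cS$ has size at most $2^8q\delta^{-1}|V|(\log|V|)(\log K)$;
\item every independent set $I$ satisfies $f(I)\subseteq I\subseteq g(f(I))$;
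\item for every independent set $I$ and $X=g(f(I))$, the hypergraph $\mathcal G[X]$ has a cover $\cY$ with $w_q(\cY)\le\delta q|X|$.
\end{enumerate}
\end{theorem}

We always take the cover in (iii) to have minimum weight. Replacing all its members which contain a given $e\in V$ by $\{e\}$ yields another cover. Therefore
\begin{equation}\label{eq:link}
\sum_{Y\in\cY:\ e\in Y}q^{|Y|-1}\le1\qquad\text{for every }e\in V.
\end{equation}

Next we give the form of dependent random choice that we need. For a tuple $S$ of vertices of a graph $X$, let $\Gamma(S)$ be its common neighbourhood, with $\Gamma(S)=V(X)$ for the empty tuple. A sequence $(T_1,\dots,T_r)$ of $t$-tuples of vertices is \emph{complete} if, for all $i\ne j$, every entry of $T_i$ is adjacent to every entry of $T_j$.

\begin{lemma}\label{lem:drc}
Let $r\ge2$, $t,D\in\mathbb N$ and $\beta>0$. Let $X$ be a graph with $N$ vertices, and let $V_1,\dots,V_r\subseteq V(X)$ be non-empty and not necessarily disjoint. Suppose at least a $\beta$-fraction of the sequences in $V_1^t\times\dots\times V_r^t$ are complete. Then there are sets $A_j\subseteq V_j$ such that, writing
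$$
A_{-j}=\bigcup_{i\ne j}A_i\qquad\text{and}\qquad\omega_j(S)=\frac{|V_j|}{|A_j\cap\Gamma(S)|},
$$
we have, for all $j\in[r]$ and $0\le b\le D$,
\begin{equation}\label{eq:moment}
\sum_{S\in(A_{-j})^b}\omega_j(S)^t\le C_0N^b,\qquad\text{where }C_0=r(D+1)/\beta.
\end{equation}
\end{lemma}

\begin{proof}
For a complete sequence $T=(T_1,\dots,T_r)$, let $A_j=V_j\cap\bigcap_{i\ne j}\Gamma(T_i)$. This set does not depend on $T_j$. If $S\in(A_{-j})^b$, then all entries of $T_j$ lie in $A_j\cap\Gamma(S)$. In particular, $\omega_j(S)$ is finite.

Fix $j$, $b$, the tuples $T_i$ with $i\ne j$, and $S\in V(X)^b$. At most $|A_j\cap\Gamma(S)|^t$ choices of $T_j$ make $T$ complete with $S\in(A_{-j})^b$. Hence
$$
\sum_{T\text{ complete}}\ \sum_{S\in(A_{-j})^b}\omega_j(S)^t\le N^b\prod_{i=1}^r|V_i|^t.
$$
Divide by $N^b$, sum over $j$ and $b$, and average over the complete sequences.
\end{proof}

\section{Avoiding forbidden configurations}\label{sec:avoid}

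In this section we build a map $\phi\colon[n]\to[N]$, where $n\le N$, one value at a time. Certain restrictions of $\phi$ are forbidden.

\begin{definition}
An \emph{$(s,\rho)$-sparse system} consists of a set of maps $B_R\subseteq[N]^R$ and a number $p_R\ge0$ for each $R\subseteq[n]$ with $2\le|R|\le s$, such that:
\begin{enumerate}[(S1)]
\item for all $v\in R$ and $x\in[N]$, at most $p_RN^{|R|-1}$ maps in $B_R$ send $v$ to $x$;
\item for every $z\in[n]$, the sum of $p_R$ over all $R$ with $z\in R\setminus\{\min R\}$ is at most $N^{-\rho}$.
\end{enumerate}
\end{definition}

Condition (S2) does not charge $z$ for the sets in which it comes first. In the application this saves a factor of $\Delta$, which is what gives the right exponent.

\begin{lemma}\label{lem:avoid}
Let $s\ge2$, $0<\rho<1$ and $\gamma=\rho/(2s(s+1))$, and let $N$ be large. Given an $(s,\rho)$-sparse system, one can assign a set $Z_u(\phi)\subseteq[N]$ to each $u\in[n]$ and each $\phi\colon[u-1]\to[N]$ so that the following holds.

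Suppose a random process defines $\phi(1),\phi(2),\dots$ in turn, possibly halting early. Write $Z_u=Z_u(\phi|_{[u-1]})$, or $Z_u=\emptyset$ if $\phi|_{[u-1]}$ is never defined. Suppose the process always chooses $\phi(u)\notin Z_u$ and, conditionally on any history, chooses each value with probability at most $N^{\gamma-1}$. Then:
\begin{enumerate}[(a)]
\item no restriction $\phi|_R$ belongs to $B_R$;
\item with probability at least $1-1/N$, we have $|Z_u|\le N^{1-\gamma}$ for all $u\in[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first enlarge the system by forbidding every partial map which endangers a later vertex. We then bound a high moment of $|Z_u|$. The conditional expectations that we control are those familiar from polynomial concentration \cite{KV}.

\emph{Enlarging the system.} Let $\tau=N^{-\rho/s}$. We define sets $B'_R\supseteq B_R$ by downward induction on $|R|$. For $R\subseteq[u-1]$ and $\psi\in[N]^R$, put
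$$
\Lambda_u(\psi)=\sum_{F\supseteq R:\ \max F=u}\frac{|\{\alpha\in B'_F:\alpha|_R=\psi\}|}{N^{|F|-|R|}}.
$$
Here and below, $F$ ranges over subsets of $[n]$ with $2\le|F|\le s$. The sum involves only sets larger than $R$. For $2\le|R|\le s$, define
$$
B'_R=B_R\cup\{\psi\in[N]^R:\Lambda_u(\psi)>\tau\text{ for some }u>\max R\},
\qquad
p'_R=p_R+\tau^{-1}\sum_{F\supsetneq R}p'_F.
$$
These again satisfy (S1). Indeed, by induction, for all $v\in R$ and $x\in[N]$ we have
$$
\sum_{\psi:\ \psi(v)=x}\ \sum_{u>\max R}\Lambda_u(\psi)\le\sum_{F\supsetneq R}p'_FN^{|R|-1},
$$
and each new map with $\psi(v)=x$ contributes more than $\tau$ to the left side.

Let $L_j$ be the maximum over $z$ of the sum of $p'_R$ over all $R$ with $|R|\ge j$ and $z\in R\setminus\{\min R\}$. If $z$ is not the first element of $R$, then it is not the first element of any $F\supseteq R$. Each $F$ has at most $2^s$ subsets, so (S2) gives
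$$
L_j\le\tau^s+2^s\tau^{-1}L_{j+1},\qquad L_{s+1}=0.
$$
Hence $L_j=O(\tau^j)$ for $2\le j\le s$, and in particular $L_2\le\tau$.

Call a partial map \emph{clean} if none of its restrictions lies in any $B'_R$. We claim that
\begin{equation}\label{eq:clean}
\Lambda_u(\psi)\le\tau\qquad\text{for every clean $\psi$ with domain $R\subseteq[u-1]$.}
\end{equation}
For $|R|>s$ the sum is empty, and for $2\le|R|\le s$ this is the definition of $B'_R$. For $|R|\le1$, property (S1) gives $\Lambda_u(\psi)\le\sum_{\max F=u}p'_F\le L_2\le\tau$.

Let $\cA_u$ be the union of the sets $B'_F$ with $\max F=u$. For $\alpha\in\cA_u$, let $\alpha^-$ be obtained by deleting $u$ from its domain. Regarding maps as sets of pairs, define
$$
Z_u(\phi)=\{\alpha(u):\alpha\in\cA_u,\ \alpha^-\subseteq\phi\}.
$$
A process which avoids these sets keeps $\phi$ clean. This proves (a).

\emph{The moment bound.} Fix $u$ and let $\ell=\lceil6s/\rho\rceil$. Then
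$$
\E|Z_u|^\ell\le\sum_{\alpha_1,\dots,\alpha_\ell\in\cA_u}\Pr\left[\alpha_1^-\cup\dots\cup\alpha_\ell^-\subseteq\phi\right].
$$
A sequence contributes only if $\psi=\alpha_1^-\cup\dots\cup\alpha_\ell^-$ is a clean map. Its contribution is then at most $N^{(\gamma-1)|\psi|}\le N^{\gamma s\ell}N^{-|\psi|}$, where $|\psi|$ is the size of the domain.

We sum $N^{-|\psi|}$ by choosing the $\alpha_i$ one at a time. Suppose $\psi'=\alpha_1^-\cup\dots\cup\alpha_{i-1}^-$ is a clean map with domain $Q$. Group the maps $\alpha\in\cA_u$ consistent with $\psi'$ by the intersection $R$ of their domain $F$ with $Q$. Such a map adds $|F|-1-|R|$ elements to the domain. By \eqref{eq:clean},
$$
\sum_{\alpha}N^{-(|F|-1-|R|)}\le N\sum_{R\subseteq Q}\Lambda_u(\psi'|_R)\le2^{s\ell}\tau N.
$$
Therefore $\E|Z_u|^\ell\le(2^{s\ell}\tau N^{1+\gamma s})^\ell$. Since $N^{\gamma(s+1)}=\tau^{-1/2}$, Markov's inequality gives
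$$
\Pr\left[|Z_u|>N^{1-\gamma}\right]\le\left(2^{s\ell}\tau^{1/2}\right)^\ell=O(N^{-3}).
$$
A union bound over $u$ proves (b).
\end{proof}

\section{Graphs with bounded density and large degrees}\label{sec:proofs}

Given $\theta\ge1$ and $0<\eps<1$, we use the following constants in Sections \ref{sec:dense} and \ref{sec:random}:
$$
D=\lfloor2\theta\rfloor,\quad r=D+1,\quad s=\lceil32/\eps\rceil,\quad\rho=\eps/3,\quad\gamma=\frac{\rho}{2s(s+1)},\quad t=\lceil4D/\gamma\rceil.
$$
For $1\le\Delta\le N$, put
$$
\sigma=\Delta/N\qquad\text{and}\qquad q=N^{\eps/2}\sigma^{1/\theta}.
$$
A graph satisfying \eqref{eq:m2} has density at most $\theta$. It is therefore $D$-degenerate and $r$-colourable.

\subsection{Embedding in a dense graph}\label{sec:dense}

\begin{lemma}\label{lem:embed}
For every $\beta>0$ there is $c=c(\theta,\eps,\beta)>0$ such that the following holds for large $N$ and all $1\le\Delta\le N$. Let $X$ be a graph on $[N]$ with at least $\beta N^{rt}$ copies of $K_{rt}$. Let $\cY$ be a family of subsets of $V=E(K_N)$, each of size at least two, which satisfies \eqref{eq:link}. Then every $H\in\cF_\theta(cN,\Delta)$ has a copy in $X$ which contains no member of $\cY$.
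\end{lemma}

\begin{proof}
Let $V(H)=[n]$, ordered so that each vertex $u$ has a set $P_u$ of at most $D$ earlier neighbours. Fix a proper colouring $j\colon[n]\to[r]$.

Suppose $F\subseteq H$ has no isolated vertices, and has $y$ vertices, $e$ edges and $\kappa\ge1$ components. Applying \eqref{eq:m2} to each component gives $e\le\theta(y-2\kappa)+\kappa$. As $\theta\ge1$, it follows that
\begin{equation}\label{eq:rank}
\frac{e-1}{\theta}\le y-\kappa-1\qquad\text{and}\qquad\frac e\theta\le y-\kappa.
\end{equation}
We regard each $Y\in\cY$ as a graph without isolated vertices. Call it \emph{small} if it has at most $s$ vertices, and \emph{large} otherwise.

\medskip\noindent\emph{Step 1: the small members form a sparse system.}
Let $B_R$ consist of the injections $R\to[N]$ which map some subgraph $F\subseteq H$ with vertex set $R$ isomorphically onto a small member of $\cY$.

Fix $F\subseteq H$ with no isolated vertices and with parameters $y\le s$, $e\ge2$ and $\kappa$. Fix also $v\in V(F)$ and $x\in[N]$. We count the maps which arise from $F$ and send $v$ to $x$. There are at most $N$ choices for the image of a fixed neighbour of $v$ in $F$. By \eqref{eq:link}, the resulting edge lies in at most $q^{1-e}$ members of $\cY$ of size $e$, and each of these gives at most $s!$ maps. By \eqref{eq:rank}, $q^{1-e}\le N^{-\eps/2}\sigma^{-(y-\kappa-1)}$. So the number of maps is at most $\pi(F)N^{y-1}$, where
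$$
\pi(F)=\frac{s!\,N^{-\eps/2}}{N^{\kappa-1}\Delta^{y-\kappa-1}}.
$$
Thus (S1) holds if $p_R$ is the sum of $\pi(F)$ over these subgraphs $F$ with $V(F)=R$.

To verify (S2), fix $z$, $y$ and $\kappa$. We claim that the number of these subgraphs which contain $z$, but not as their first vertex, is
\begin{equation}\label{eq:count}
O\left(N^{\kappa-1}\Delta^{y-\kappa-1}\right).
\end{equation}
Each vertex set supports $O(1)$ subgraphs, so it is enough to count vertex sets.

If $\kappa=1$, take a spanning tree of $F$ rooted at $z$. On the path from $z$ to the first vertex of $F$, some step goes from a vertex to an earlier neighbour. There are $O(1)$ choices for the shape of the tree and the position of this step. Now reveal the tree starting from $z$. This step has at most $D$ options, and each of the other $y-2$ steps has at most $\Delta$. This gives \eqref{eq:count}.

If $\kappa\ge2$, let the components have orders $y_1,\dots,y_\kappa$, with $z$ in the first. There are $O(\Delta^{y_1-1})$ choices for the first component. Every other component can be grown from one of the at most $DN$ edges of $H$, in $O(N\Delta^{y_i-2})$ ways in total. The product is $O(N^{\kappa-1}\Delta^{y-2\kappa+1})$, which gives \eqref{eq:count} because $\kappa\ge2$.

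Consequently the sum in (S2) is $O(N^{-\eps/2})\le N^{-\rho}$. Let $Z_u$ be the sets given by Lemma \ref{lem:avoid}.

\medskip\noindent\emph{Step 2: the embedding process.}
Apply Lemma \ref{lem:drc} with $V_1=\dots=V_r=[N]$ to obtain $A_1,\dots,A_r$ and $C_0$. Put
$$
M=8^DC_0\qquad\text{and}\qquad c=\frac1{256M}.
$$
Call $(j,S)$ \emph{valid} if $S\in(A_{-j})^b$ for some $0\le b\le D$. By \eqref{eq:moment} and the choice of $t$, every valid pair satisfies $\omega_j(S)^2=O(N^{\gamma/2})$. Hence
\begin{equation}\label{eq:max}
\omega_j(S)\ge1\qquad\text{and}\qquad16\,\omega_j(S)^2\le N^\gamma.
\end{equation}

We reserve separate space for vertices whose candidate sets have different sizes. Put each element of $[N]$ independently into one of $U_1,U_2,\dots$, choosing $U_i$ with probability $2^{-i}$. For a valid pair, let $i$ satisfy $2^{i-1}\le\omega_j(S)<2^i$, and define
$$
C_j(S)=A_j\cap\Gamma(S)\cap U_i.
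$$
Its expected size is at least $N/(2\omega_j(S)^2)\ge N^{1-\gamma}$. There are $O(N^D)$ valid pairs, so by Chernoff's inequality we can fix the sets $U_i$ so that
\begin{equation}\label{eq:candidates}
|C_j(S)|\ge\frac{N}{4\,\omega_j(S)^2}\qquad\text{for every valid }(j,S).
\end{equation}

For $u=1,\dots,n$ we now do the following.
\begin{enumerate}[(i)]
\item Let $S_u$ be the tuple $(\phi(v))_{v\in P_u}$, and let $\Omega_u=\omega_{j(u)}(S_u)$.
\item Halt if $\sum_{v\le u}\Omega_v^2>N/64$ or if $|Z_u|>N^{1-\gamma}$.
\item Otherwise choose $\phi(u)$ uniformly from $C_{j(u)}(S_u)\setminus\big(Z_u\cup\phi([u-1])\big)$.
\end{enumerate}
Since $\phi(v)\in A_{j(v)}$ for every embedded $v$, the pair $(j(u),S_u)$ is valid. Set $\Omega_u=0$ if the process halts before reaching $u$.

Consider the choice in (iii). If an earlier vertex $v$ was mapped into $C_{j(u)}(S_u)$, then $\Omega_v$ and $\Omega_u$ lie in the same dyadic interval, so $\Omega_v>\Omega_u/2$. By (ii), there are at most $N/(16\Omega_u^2)$ such vertices. By (ii) and \eqref{eq:max}, also $|Z_u|\le N/(16\Omega_u^2)$. So by \eqref{eq:candidates} at least $N/(8\Omega_u^2)$ choices remain. For every $x$ we thus have
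\begin{equation}\label{eq:spread}
\Pr[\phi(u)=x\mid\text{the history before step }u]\le\frac{8\Omega_u^2}{N}\le N^{\gamma-1}.
\end{equation}
In particular, Lemma \ref{lem:avoid} applies. If the process does not halt, then $\phi$ embeds $H$ in $X$, and the image contains no small member of $\cY$. The probability of halting because of the second condition in (ii) is at most $1/N$.

\medskip\noindent\emph{Step 3: the first halting condition.}
We prove by induction on $u$ that
\begin{equation}\label{eq:induction}
\E\,\Omega_u^{t/2}\le M.
\end{equation}
Let $b=|P_u|$ and $\Pi=\prod_{v\in P_u}\Omega_v^2$. Note that $\Pi\ge1$ whenever $\Omega_u>0$. In the next two displays a quotient with zero numerator is read as zero.

The value $\Omega_v$ is determined before $\phi(v)$ is chosen. Applying \eqref{eq:spread} to the vertices of $P_u$, from the last to the first, we get for each fixed $S=(x_v)_{v\in P_u}$ that
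$$
\E\prod_{v\in P_u}\frac{\mathbf 1[\phi(v)=x_v]}{\Omega_v^2}\le\left(\frac8N\right)^b.
$$
Together with \eqref{eq:moment}, this gives
$$
\E\,\frac{\Omega_u^t}{\Pi}\le\left(\frac8N\right)^b\sum_{S\in(A_{-j(u)})^b}\omega_{j(u)}(S)^t\le M.
$$
We also have $\E\,\Pi\le M$. This is trivial if $b=0$. Otherwise, $2b\le t/2$ and each $\Omega_v$ is zero or at least one, so H\"older's inequality and the induction hypothesis give
$$
\E\,\Pi\le\prod_{v\in P_u}\left(\E\,\Omega_v^{2b}\right)^{1/b}\le M.
$$
By the Cauchy--Schwarz inequality, $\E\,\Omega_u^{t/2}\le(\E[\Omega_u^t/\Pi]\cdot\E\,\Pi)^{1/2}\le M$, which proves \eqref{eq:induction}.

It follows that $\E\sum_u\Omega_u^2\le Mn\le N/256$. So the probability of halting because of the first condition in (ii) is at most $1/4$.

\medskip\noindent\emph{Step 4: the large members.}
Let $Y\in\cY$ be large, with $y$ vertices, $e$ edges and $\kappa$ components. Then $e\ge y/2>s/2$. We may assume that $Y$ embeds in $H$, so \eqref{eq:rank} holds. Growing each component from an edge shows that there are at most $(2DN)^\kappa\Delta^{y-2\kappa}$ embeddings of $Y$ in $H$. If the image of $H$ contains $Y$, then $\phi$ extends the inverse of one of them. By \eqref{eq:spread}, this has probability at most
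$$
(2DN)^\kappa\Delta^{y-2\kappa}N^{(\gamma-1)y}
\le(2DN^\gamma)^y\sigma^{y-\kappa}
\le(2DN^\gamma)^{2e}\sigma^{e/\theta}
\le q^eN^{-\eps e/4}\le q^eN^{-4}.
$$
Here we used $\sigma\ge1/N$, then \eqref{eq:rank}, then $2\gamma<\eps/4$, and finally the choice of $s$. By \eqref{eq:link}, $w_q(\cY)\le qN^2\le N^3$. Hence a large member appears with probability at most $1/N$.

With probability at least $3/4-2/N$, the process therefore yields the required copy of $H$.
\end{proof}

\subsection{Random hosts}\label{sec:random}

The deduction below follows the container proof of the random Ramsey theorem by Nenadov and Steger \cite{NS}, as does the one in \cite{CDMM}.

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $R$ be the $k$-colour Ramsey number of $K_{rt}$, and put $\alpha=R^{-2}$ and $\delta=\alpha/(2k)$. Suppose $k$ graphs on $[N]$ together miss at most $\alpha\binom N2$ pairs. Then at least half of all $R$-sets span no missed pair, and each of these sets contains a $K_{rt}$ lying in one of the $k$ graphs. By double counting, one of the graphs has at least
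$$
\frac{\binom N{rt}}{2k\binom R{rt}}\ge\beta N^{rt}
$$
copies of $K_{rt}$, where $\beta=\beta(k,r,t)>0$. Let $c$ be given by Lemma \ref{lem:embed} for this $\beta$.

If $p=1$, apply this observation to the colour classes and use Lemma \ref{lem:embed} with $\cY=\emptyset$. We may thus assume that $p<1$, and so $q\le N^{-\eps/2}p<\delta$.

For each $H\in\cF_\theta(cN,\Delta)$ with at least one edge, consider the hypergraph on $V=E(K_N)$ formed by the edge sets of the copies of $H$. Apply Theorem \ref{thm:containers} to it with $K=N^2$, and call the graphs $g(f(I))$ the \emph{containers for $H$}. Every $H$-free graph on $[N]$ lies in one of them. There are $\exp(O(N\log N))$ choices of $H$, as it is $D$-degenerate. Since $qN\ge1$, the total number of containers, over all $H$, is $\exp(O(qN^2\log^3N))$.

We claim that any $k$ containers $X_1,\dots,X_k$ together miss more than $\frac\alpha2\binom N2$ pairs. Suppose not. Let $X_i$ be a container for $H_i$, and let $\cY_i$ be its cover of minimum weight. This cover has at most $\delta|X_i|$ members of size one. Delete the corresponding edges from $X_i$ to obtain $X_i'$. The graphs $X_i'$ together miss at most $\alpha\binom N2$ pairs, so some $X_i'$ has at least $\beta N^{rt}$ copies of $K_{rt}$. Apply Lemma \ref{lem:embed} to this graph and to the members of $\cY_i$ of size at least two. We obtain a copy of $H_i$ in $X_i$ which contains no member of $\cY_i$. This contradicts the definition of a cover.

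If $G(N,p)$ is not $k$-partition universal for $\cF_\theta(cN,\Delta)$, then it has a colouring in which each colour class misses a member of the family. It therefore lies in the union of $k$ containers. By the claim, this has probability at most
$$
\exp\left(O(qN^2\log^3N)-\frac{\alpha p}{2}\binom N2\right)=o(1).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
The lower bound is Proposition \ref{prop:universal}. In a subgraph of a $D$-degenerate graph, the first two vertices span at most one edge and each further vertex adds at most $D$. So \eqref{eq:m2} holds with $\theta=D$. Apply Theorem \ref{thm:random} with $N=\lceil n/c\rceil$ and the least permitted $p$. With high probability, $G(N,p)$ has $O(n^{2+\eps}(\Delta/n)^{1/D})$ edges. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Size-Ramsey numbers}

\begin{proof}[Proof of Theorem \ref{thm:density}]
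The lower bound is Proposition \ref{prop:single}. For the upper bound, note first that $H$ satisfies \eqref{eq:m2} with $\theta=d+1$. Indeed, for $2\le v\le2d+1$ we have
$$
\binom v2=\frac{v+1}{2}(v-2)+1\le(d+1)(v-2)+1,
$$
and for $v\ge2d+1$ we have $dv\le(d+1)(v-2)+1$. If $\mu(H)=\Delta(H)$, the bound follows from Theorem \ref{thm:random}, applied with $\eps/2$, as in the previous proof.

Otherwise $H$ is bipartite and has a side of size $\mu=\mu(H)$. Take a complete bipartite graph with sides $V_1,V_2$ of sizes $\lceil\mu n^{\eps/3}\rceil$ and $\lceil n^{1+\eps/3}\rceil$. It has at most $n^2$ vertices, and at most $n^{1+\eps}\mu\le n^{2+\eps}(\mu/n)^{1/(d+1)}$ edges.

Let $X$ be the largest class of a $k$-colouring, and put $D=\lfloor2d\rfloor$ and $t=\lceil12D/\eps\rceil$. By two applications of Jensen's inequality, at least a $k^{-t^2}$-fraction of the sequences in $V_1^t\times V_2^t$ are complete in $X$. Lemma \ref{lem:drc} gives sets $A_1,A_2$ for which every $\omega_j(S)$ in \eqref{eq:moment} is at most $(C_0n^{2D})^{1/t}\le n^{\eps/3}$. So any $D$ or fewer vertices of $A_2$ have at least $\mu$ common neighbours in $A_1$, and any $D$ or fewer vertices of $A_1$ have at least $n$ common neighbours in $A_2$. We can now embed $H$ in $X$ greedily along a degeneracy ordering, sending the side of size $\mu$ to $A_1$ and the other side to $A_2$.
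\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item For an integer $\theta$ and $\log^2N\le\Delta\le cN/2$, the bound on $p$ in Theorem \ref{thm:random} is optimal up to the factor $N^\eps$, even for one colour and one graph. Indeed, $K_{\theta,\Delta}$ belongs to $\cF_\theta(cN,\Delta)$, and by Chernoff's inequality it is with high probability absent from $G(N,p)$ when $p^\theta N\le\Delta/2$. It would be interesting to replace $N^\eps$ by a power of $\log N$, or by a constant.

\item Consider all graphs in $\cH_d(n)$ with maximum degree at most $\Delta$, where $d\ge2$ and $\log^2n\le\Delta\le n$. For $k\ge2$, our results place the least number of edges in a $k$-partition universal graph between $n^{2-o(1)}(\Delta/n)^{1/\lfloor d\rfloor}$ and $n^{2+o(1)}(\Delta/n)^{1/(d+1)}$. In analogy with \cite{ADJMNS}, we expect the right exponent to be $1/d$. A proof would need hosts other than $G(N,p)$, since for integer $d$ the clique $K_{2d+1}$ has density $d$ and $2$-density $d+1$.

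\item Theorem \ref{thm:density} decides whether the size-Ramsey number of a graph with bounded density is polynomially smaller than $n^2$, but does not determine its exponent. In particular, it does not address the conjecture of R\"odl and Szemer\'edi \cite{RS} that some graphs with maximum degree three have size-Ramsey number $n^{1+\Omega(1)}$.
\end{itemize}

\end{document}
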